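\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\Hne}{\mathcal{H}_{\mathrm{ne}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cay}{\mathrm{Cay}}

\title{Hyperbolic structures on groups with the same Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct two finitely presented groups with isomorphic Cayley graphs such that the first has an action of general type on a locally finite tree, while no finite-index subgroup of the second acts on a hyperbolic space with a loxodromic element. Thus, the hereditary forms of the fixed-point properties (NL), (NNE) and (NGT) are not quasi-isometry invariants, even among finitely presented groups. We also show that the posets of non-elementary hyperbolic structures of any finitely many finitely generated groups can be realised by groups that all have the same Cayley graph.
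\end{abstract}

\tableofcontents

\section{Introduction}

The cobounded actions of a group $G$ on hyperbolic spaces are organised by the poset $\Hyp(G)$ of Abbott, Balasubramanya and Osin \cite{ABO}. Its elements, called \emph{hyperbolic structures}, are represented by the possibly infinite generating sets whose Cayley graphs are hyperbolic. The groups with the fewest such actions are studied by Balasubramanya, Fournier-Facio and Genevois in \cite{NL}. In their terminology, a group has Property
\begin{itemize}
	\item (NL) if none of its actions on hyperbolic spaces has a loxodromic element;
	\item (NNE) if none of these actions is non-elementary, i.e.\ focal or of general type;
	\item (NGT) if none of these actions is of general type.
\end{itemize}
Each property implies the next one, and $\Hyp(G)$ is a single point under (NL). A property holds \emph{hereditarily} if it holds for all finite-index subgroups. For instance, higher rank lattices \cite{Haettel} and Thompson's groups $T$ and $V$ \cite{GenevoisV,NL} are hereditarily (NL).

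Passing to a finite extension can change $\Hyp(G)$ a great deal \cite{BFFZ,GT}. Hereditary (NL), on the other hand, is a commensurability invariant \cite{NL}, and one is led to ask whether the hereditary properties are geometric. The main case is the following: if a group has an action of general type on a hyperbolic space, does every group quasi-isometric to it virtually have one?

The classical pairs of quasi-isometric groups with different algebraic properties do not decide this. The simple groups of Burger and Mozes \cite{BM} are quasi-isometric to products of free groups, and those of Le Boudec \cite{LB} to lamplighters over free groups, but all of these groups have actions of general type on trees. Wreath products, as used by Dyubina \cite{Dyubina}, can create or destroy morphisms to $\mathbb{Z}$ within a quasi-isometry class, hence lineal actions. However, a wreath product with an infinite base owes all its actions of general type to the base. We are not aware of an earlier answer to the question above. We show that it is negative in a strong sense.

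\begin{thm}\label{thm:Intro}
There exist two finitely presented groups $G$ and $H$ with isomorphic Cayley graphs such that:
\begin{itemize}
	\item $G$ has a cocompact action of general type on a locally finite tree;
	\item $H$ is hereditarily (NL).
\end{itemize}
In particular, none of (NL), (NNE), (NGT) and their hereditary versions is a quasi-isometry invariant of finitely presented groups.
\end{thm}

Here, and in the whole article, Cayley graphs of finitely generated groups are unlabelled and are taken with respect to suitable finite generating sets, except when we speak of hyperbolic structures.

Let us describe the construction. From a group $A$ and a finite set of colours $C$, we define a group $K$ that surjects onto $A$ in one way for each colouring of the set $D$ of dyadic points of the circle. Thompson's group $T$ acts on $K$ by moving these points. A finite lamp group $\Phi$, placed at every point of $D$, acts on $K$ by permuting the colours at that point according to a morphism $\rho:\Phi\to\Sym(C)$. The Cayley graph of the resulting semidirect product $G_\rho$ does not depend on $\rho$. Its hyperbolic actions do: a non-elementary action selects a colour, which has to be fixed by $\rho$, and then it comes from an action of $A$.

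\begin{remark}
An extension destroys the hyperbolic structures that it does not leave invariant. For finite extensions, this phenomenon appears in the work of Balasubramanya, Fournier-Facio and Zaremsky on Thompson's group $F$ \cite{BFFZ}. A general statement is due to Genevois and Tournier \cite[Proposition~5.3]{GT}, who count the focal structures of finite extensions of Houghton groups by the fixed points of a permutation group. Our Theorem~\ref{thm:Structures} has the same shape. The difference is that the colours are permuted by an infinite locally finite group, so that the conclusion survives in every finite-index subgroup.

Two other ingredients have precedents. Generating large direct powers of a perfect group by a few copies of it is a classical device, see Bridson's binary subgroups \cite{Bridson}. The way we use $T$ to obtain finite presentations is that of Cornulier's permutational wreath products \cite{Cornulier}.
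\end{remark}

\paragraph{Prescribing hyperbolic structures.} Let $\Hne(G)$ denote the subposet of $\Hyp(G)$ made of the non-elementary structures. Our second theorem says that two such posets can always be realised on a common Cayley graph. In a disjoint union of posets, elements of different summands are understood to be non-comparable.

\begin{thm}\label{thm:IntroPosets}
Let $A_1,\ldots,A_n$ be finitely generated groups. There exist finitely generated groups $G_I$, indexed by the subsets $I\subset\{1,\ldots,n\}$, which all have the same Cayley graph and satisfy
$$\Hne(G_I)\simeq\bigsqcup_{i\in I}\Hne(A_i).$$
These isomorphisms of posets preserve the type (focal or general) of each structure, and $G_I$ retracts onto $A_i$ for every $i\in I$. If all the $A_i$ are finitely presented and perfect, then all the $G_I$ are finitely presented.
\end{thm}

\begin{cor}\label{cor:Count}
For every $n\geq 0$, there exists a locally finite graph $\Gamma$ with the following property. For all $0\leq k,\ell\leq n$, it is the Cayley graph of a group having exactly $k$ focal hyperbolic structures and exactly $\ell$ hyperbolic structures of general type.
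\end{cor}

\section{Preliminaries}

We gather here what we need about hyperbolic actions, quasimorphisms and finite presentations. The lemmas of this section are elementary and probably familiar to specialists. We prove them in the form in which they will be used.

\paragraph{Actions on hyperbolic spaces.} Hyperbolic spaces are geodesic and actions are isometric. An isometry is \emph{loxodromic} if its stable translation length is positive. Its two endpoints are then its only periodic points at infinity. According to Gromov's classification (see \cite[Section~3]{CCMT} or \cite[Section~2]{NL}), every action is of exactly one of the following types:
\begin{itemize}
	\item \emph{bounded}: the orbits are bounded;
	\item \emph{horocyclic}: the limit set is a single point, and there is no loxodromic element;
	\item \emph{lineal}: the limit set consists of two points, which are the endpoints of a loxodromic element;
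	\item \emph{focal}: the limit set is infinite and a point at infinity is fixed;
	\item \emph{of general type}: the limit set is infinite and no point at infinity is fixed.
\end{itemize}
The actions of the last two types are \emph{non-elementary}. They contain two loxodromic elements with distinct pairs of endpoints.

A map $q:G\to\mathbb{R}$ is a \emph{homogeneous quasimorphism} if $|q(gh)-q(g)-q(h)|$ is bounded and if $q(g^k)=kq(g)$ for all $g\in G$ and $k\in\mathbb{Z}$. Such a map vanishes on elements of finite order, is additive on commuting elements, and is zero as soon as it is bounded \cite[Section~2.2]{Calegari}. An action that fixes a point at infinity has a \emph{Busemann quasimorphism}. This is a homogeneous quasimorphism that is non-zero precisely on the loxodromic elements \cite[Section~4.1]{Manning}.

\begin{lemma}\label{lem:Normal}
Let $G$ act non-elementarily on a hyperbolic space $Y$, and let $N\lhd G$.
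\begin{itemize}
	\item[(i)] If $N$ contains a loxodromic element, then $N$ acts non-elementarily.
	\item[(ii)] If $N$ contains no loxodromic element and $g\in G$ is not loxodromic, then $gN$ contains no loxodromic element.
	\item[(iii)] A subgroup generated by normal subgroups without loxodromic elements contains no loxodromic element.
\end{itemize}
\end{lemma}

\begin{proof}
The limit set of $N$ is $G$-invariant. If it consisted of two points, these would be the endpoints of every loxodromic element of $G$. This proves (i).

For (ii), fix $h\in gN$ and notice that $h^k\in g^kN$ for every $k\geq 1$. Assume first that $G$ is of general type. Then $N$ is not horocyclic, since its limit point would be fixed by $G$, so $N$ has bounded orbits. For $o\in Y$, we get
$$d(o,h^ko)\leq d(o,g^ko)+\mathrm{diam}(No),$$
so $h$ is not loxodromic. Assume now that $G$ is focal. The Busemann quasimorphism $\beta$ vanishes on $N$ and on $\langle g\rangle$. Therefore $k\beta(h)=\beta(h^k)$ is bounded independently of $k$, and $\beta(h)=0$.

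Finally, (iii) follows from (ii) by induction, since every element of the subgroup in question lies in a product of finitely many of the normal subgroups.
\end{proof}

\begin{lemma}\label{lem:Centraliser}
Let $P$ and $Q$ be two commuting groups of isometries of a hyperbolic space. If $P$ acts non-elementarily, then $Q$ has bounded orbits.
\end{lemma}

\begin{proof}
The group $Q$ fixes the attracting and repelling points of every loxodromic element of $P$, so it fixes three distinct points at infinity. Hence it preserves the set of coarse centres of this triple, which is non-empty and bounded.
\end{proof}

\begin{lemma}\label{lem:Uniform}
Let $G$ act on a hyperbolic space $Y$ with a loxodromic element. A subgroup generated by normal subgroups of $G$ with bounded orbits has bounded orbits.
\end{lemma}

\begin{proof}
A product of finitely many normal subgroups with bounded orbits is a normal subgroup with bounded orbits. So, given a basepoint $o$, it suffices to bound $\mathrm{diam}(No)$ independently of the normal subgroup $N$ with bounded orbits.

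Let $\delta$ be a hyperbolicity constant and let $g\in G$ be loxodromic. Taking a quasi-centre of an orbit \cite[Lemma~III.$\Gamma$.3.3]{BH}, we find a point $p$ that every element of $N$ moves by at most $\kappa$, where $\kappa$ depends only on $\delta$. Since $N$ is normal, the points $g^{-k}p$ and $g^kp$ have the same property. Geodesics with close endpoints fellow-travel, so every element of $N$ moves every point of a geodesic $[g^{-k}p,g^kp]$ by at most $\kappa'$, where $\kappa'$ again depends only on $\delta$. As $k\to+\infty$, the points $g^{\pm k}p$ converge to the endpoints of $g$. Thus, for $k$ large, our geodesic passes within distance $r$ of $o$, where $r$ depends only on $\delta$ and on the Gromov product at $o$ of these endpoints. We conclude that $\mathrm{diam}(No)\leq 2r+\kappa'$.
\end{proof}

\paragraph{Hyperbolic structures.} For two generating sets $S,S'$ of a group $G$, write $S\preceq S'$ if $S'$ is bounded for the word length $\|\cdot\|_S$. The poset $\Hyp(G)$ consists of the classes $[S]$, for the associated equivalence relation, such that $\Cay(G,S)$ is hyperbolic. The type of $[S]$ is the type of the action on this graph. Notice that, if $S\preceq S'$, then every subset that is bounded in $[S']$ is bounded in $[S]$.

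\begin{lemma}\label{lem:Pullback}
Let $\pi:G\twoheadrightarrow A$ be an epimorphism. The map
$$\pi^\ast:[S]\mapsto\left[\pi^{-1}(S\cup\{1\})\right]$$
is a type-preserving isomorphism from $\Hyp(A)$ onto the subposet of $\Hyp(G)$ made of the structures in which $\ker(\pi)$ is bounded.
\end{lemma}

\begin{proof}
Let $S$ generate $A$ and set $\widehat{S}:=\pi^{-1}(S\cup\{1\})$. For every $g\in G$,
$$\|\pi(g)\|_S\leq\|g\|_{\widehat{S}}\leq\max(1,\|\pi(g)\|_S).$$
So $\pi$ induces an equivariant quasi-isometry between the two Cayley graphs, and $\pi^\ast$ preserves and reflects the order. Conversely, if $\ker(\pi)$ is bounded for a generating set $S'$ of $G$, then $S'$ is equivalent to $\pi^{-1}(\pi(S')\cup\{1\})$.
\end{proof}

\begin{cor}[see also \cite{ABO}]\label{cor:Product}
For all groups $G_1$ and $G_2$, there is a type-preserving isomorphism $\Hne(G_1\times G_2)\simeq\Hne(G_1)\sqcup\Hne(G_2)$.
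\end{cor}

\begin{proof}
In a non-elementary action, one factor acts non-elementarily by Lemma~\ref{lem:Normal}, and the other one has bounded orbits by Lemma~\ref{lem:Centraliser}. Now apply Lemma~\ref{lem:Pullback} to the two projections. Structures coming from different factors are not comparable, because each factor is bounded in one of them and unbounded in the other.
\end{proof}

\paragraph{Thompson's group $T$.} Let $D:=\mathbb{Z}[1/2]/\mathbb{Z}$ denote the set of dyadic points of the circle. We use the following properties of $T$ and of its action on $D$.
\begin{itemize}
	\item $T$ is infinite, simple and finitely presented \cite{CFP}.
	\item $T$ is transitive on $D$ and has finitely many orbits on $D^3$. Point stabilisers are isomorphic to Thompson's group $F$, so they are finitely generated \cite{CFP}.
	\item $T$ has Property (NL). In particular, its homogeneous quasimorphisms are zero \cite{NL}.
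\end{itemize}

\begin{lemma}[compare \cite{Cornulier}]\label{lem:FP}
Let $Q$ be a finitely presented group acting on a set $\Sigma$ with finitely many orbits and finitely generated stabilisers. If $R$ is a union of finitely many $Q$-orbits in the free group $\mathbb{F}(\Sigma)$, then $\langle\Sigma\mid R\rangle\rtimes Q$ is finitely presented.
\end{lemma}

\begin{proof}
The group $\mathbb{F}(\Sigma)\rtimes Q$ is obtained from $Q$ by adding one generator for each orbit in $\Sigma$, and requiring it to commute with a finite generating set of the corresponding stabiliser. So it is finitely presented. It remains to add one relation for each orbit in $R$.
\end{proof}

\section{Groups sharing a Cayley graph}\label{section:Groups}

In this section and the next one, we fix a finitely generated group $A$, a finite set $C$ with at least two elements, and a finite group $\Phi$. We associate a group $G_\rho$ to every morphism $\rho:\Phi\to\Sym(C)$, and we prove:

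\begin{thm}\label{thm:SameGraph}
The groups $G_\rho$ are finitely generated and all have the same Cayley graph. If $A$ is finitely presented and perfect, then they are finitely presented.
\end{thm}

The groups are defined in Section~\ref{section:Construction}, where we also compare their Cayley graphs. Finite presentations are the subject of Section~\ref{section:FP}.

\subsection{The construction}\label{section:Construction}

For all $x\in D$ and $c\in C$, let $A_x^c=\{a_x^c\mid a\in A\}$ be a copy of $A$.

\begin{definition}\label{def:K}
The group $K$ is the quotient of the free product of all the $A_x^c$ by the following relations:
\begin{itemize}
	\item[(1)] for every $x\in D$ and all distinct $c,d\in C$, the normal closures of $A_x^c$ and $A_x^d$ commute;
	\item[(2)] $\prod_{c\in C}a_x^c=\prod_{c\in C}a_y^c$ for all $a\in A$ and $x,y\in D$.
\end{itemize}
We denote by $N_x^c$ the normal closure of $A_x^c$ in $K$, and by $\Delta(a)$ the element appearing in~(2).
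\end{definition}

By (1), the order of the factors in (2) is irrelevant and $\Delta:A\to K$ is a morphism. It may help to think of $a_x^c$ as the function on the set of colourings $C^D$ that takes the value $a$ when $x$ has colour $c$, and the value $1$ otherwise. Indeed, we can evaluate the elements of $K$ at a colouring.

\begin{lemma}\label{lem:Evaluation}
For every $u\in C^D$, there is a morphism $\pi_u:K\to A$ that sends $a_x^c$ to $a$ if $c=u(x)$, and to $1$ otherwise. It satisfies $\pi_u\circ\Delta=\mathrm{id}$, and its kernel is generated by the subgroups $N_x^d$ with $x\in D$ and $d\neq u(x)$.
\end{lemma}

\begin{proof}
The relations (1) are respected because one of the two normal closures is sent to $1$. The relations (2) are respected because both sides are sent to $a$. Modulo the subgroups $N_x^d$ with $d\neq u(x)$, every generator $a_x^c$ is equal to $1$ or to $\Delta(a)$. So $\Delta$ surjects onto the corresponding quotient, and the description of the kernel follows from $\pi_u\circ\Delta=\mathrm{id}$.
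\end{proof}

In particular, $\Delta$ is injective and each $A_x^c$ embeds into $K$.

The relations of Definition~\ref{def:K} are preserved when one permutes the points of $D$, and when one permutes the colours independently at each point. Set
$$E:=\bigoplus_{x\in D}\Phi\quad\text{and}\quad\Lambda:=E\rtimes T,$$
where $T$ permutes the coordinates. We write $\varphi_x$ for the copy of $\varphi\in\Phi$ in the coordinate $x$. A morphism $\rho:\Phi\to\Sym(C)$ defines an action of $\Lambda$ on $K$ by automorphisms: for $f\in E$ and $\tau\in T$,
\begin{equation}\label{eq:Action}
f\tau\ :\ a_x^c\longmapsto a_{\tau x}^{\rho(f(\tau x))c}.
\end{equation}

\begin{definition}
The group $G_\rho$ is the semidirect product $K\rtimes\Lambda$ given by the action~\eqref{eq:Action}.
\end{definition}

Notice that $\Lambda$ centralises $\Delta(A)$, whatever $\rho$ is.

\begin{prop}\label{prop:Graph}
Fix $o\in D$, and let $S$ and $S_\Lambda$ be finite symmetric generating sets of $A$ and $\Lambda$. Then
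$$S^+:=\{s_o^c\mid s\in S,\ c\in C\}\cup S_\Lambda$$
generates $G_\rho$, and the graph $\Cay(G_\rho,S^+)$ does not depend on $\rho$.
\end{prop}

\begin{proof}
Since $T$ is transitive on $D$, the group $\Lambda$ is indeed finitely generated, and $S^+$ generates $G_\rho$. Identify $G_\rho$ with the set $K\times\Lambda$ through $(k,\lambda)\mapsto k\lambda$. If $\lambda=f\tau$ with $f\in E$ and $\tau\in T$, then
$$k\lambda\cdot s_o^c=k\,s_{\tau o}^{\rho(f(\tau o))c}\cdot\lambda.$$
When $c$ runs over $C$, so does $\rho(f(\tau o))c$. Therefore, the set of the neighbours of $(k,\lambda)$ is
$$\{(k\,s_{\tau o}^c,\lambda)\mid s\in S,\ c\in C\}\cup\{(k,\lambda\mu)\mid\mu\in S_\Lambda\},$$
in which $\rho$ does not appear.
\end{proof}

\subsection{Finite presentations}\label{section:FP}

The relations (1) involve arbitrary conjugates, hence arbitrarily many points of $D$ at once. We show that, when $A$ is perfect, they follow from relations involving at most three points. The reason is the next lemma. For $J\subset D$, let $K_J$ denote the subgroup of $K$ generated by the $A_x^c$ with $x\in J$ and $c\in C$.

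\begin{lemma}\label{lem:Split}
Assume that $A$ is perfect. Let $J\subset D$ and $x\in J$, and let $P_x^c$ denote the normal closure of $A_x^c$ in $K_J$. Then $K_J=\prod_{c\in C}P_x^c$.
\end{lemma}

\begin{proof}
Since $A$ is perfect, it suffices to show that the subgroup $\prod_c P_x^c$ contains $[a_y^d,b_y^d]$ for all $y\in J$, $d\in C$ and $a,b\in A$. Our convention is $[g,h]=ghg^{-1}h^{-1}$. Because $a_y^d$ commutes with $b_y^c$ for every $c\neq d$, we have
$$[a_y^d,b_y^d]=[a_y^d,\Delta(b)]=\Big[a_y^d,\prod_{c\in C}b_x^c\Big].$$
The element $\prod_c b_x^c$ belongs to the normal subgroup $\prod_c P_x^c$ of $K_J$, so this commutator belongs to it as well.
\end{proof}

\begin{prop}\label{prop:FP}
If $A$ is finitely presented and perfect, then $G_\rho$ is finitely presented.
\end{prop}

\begin{proof}
Fix a finite presentation $\langle S\mid R\rangle$ of $A$, an order on $C$, and two distinct points $x_0,y_0\in D$. Apply Lemma~\ref{lem:Split} to $J=\{x_0,y_0\}$. For all $s\in S$ and $c,d\in C$, we obtain a word $w_{s,d}^c(x_0,y_0)$ in the letters $t_{x_0}^e,t_{y_0}^e$ ($t\in S$, $e\in C$) that represents an element of $N_{x_0}^c$, in such a way that $s_{y_0}^d=\prod_c w_{s,d}^c(x_0,y_0)$ in $K$.

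For distinct $x,y\in D$, let $w_{s,d}^c(x,y)$ be the word obtained by replacing $x_0,y_0$ with $x,y$. Since $\Sym(D)$ acts on $K$ by automorphisms, this word represents an element of $N_x^c$, and $s_y^d=\prod_c w_{s,d}^c(x,y)$. Set
$$W_x^c:=\{s_x^c\mid s\in S\}\cup\{w_{s,d}^c(x,y)\mid s\in S,\ d\in C,\ y\neq x\}.$$

\begin{claim}\label{claim:Presentation}
The group $K$ is presented by the generators $s_x^c$ ($s\in S$, $x\in D$, $c\in C$) and the following relations:
\begin{itemize}
	\item[(a)] the relations $R$ in the letters $s_x^c$, for each pair $(x,c)$;
	\item[(b)] $\prod_c s_x^c=\prod_c s_y^c$ for all $s\in S$ and $x,y\in D$;
	\item[(c)] $s_y^d=\prod_c w_{s,d}^c(x,y)$ for all $s\in S$, $d\in C$ and $x\neq y$;
	\item[(d)] $[w,w']=1$ for all $x\in D$, $c\neq c'$, $w\in W_x^c$ and $w'\in W_x^{c'}$.
\end{itemize}
\end{claim}

All these relations hold in $K$. For (d), this is because $W_x^c\subset N_x^c$. Conversely, let $K'$ be the group they define. By (a), each $A_x^c$ maps to $K'$. Fix $x\in D$. The subgroups $\langle W_x^c\rangle$, $c\in C$, pairwise commute by (d), and together they generate $K'$ by (c). Hence each of them is normal in $K'$. As $\langle W_x^c\rangle$ contains the image of $A_x^c$, the relations (1) hold in $K'$. Consequently, the two sides of (2) define morphisms $A\to K'$. They agree on $S$ by (b), so the relations (2) hold too. This proves Claim~\ref{claim:Presentation}.

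A presentation of $K\rtimes E$ is now obtained by adding the generators $\varphi_x$ ($\varphi\in\Phi$, $x\in D$), the multiplication table of $\Phi$ at each point, and the relations
$$\varphi_xs_x^c\varphi_x^{-1}=s_x^{\rho(\varphi)c},\qquad[\varphi_x,s_y^c]=[\varphi_x,\psi_y]=1\quad(x\neq y).$$
The group $T$ permutes the generators of this presentation, with finitely many orbits and with stabilisers isomorphic to $F$. It also permutes the relations. Each relation is determined by at most three points of $D$ together with data taken from a finite set, so the relations form finitely many $T$-orbits. By Lemma~\ref{lem:FP}, the group $G_\rho=(K\rtimes E)\rtimes T$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SameGraph}.]
Combine Propositions~\ref{prop:Graph} and~\ref{prop:FP}.
\end{proof}

\section{Hyperbolic actions}

We now describe how the hyperbolic actions of $G_\rho$ depend on $\rho$. Let $\mathrm{Fix}(\rho)\subset C$ denote the set of the colours fixed by $\rho(\Phi)$. For $c\in\mathrm{Fix}(\rho)$, the evaluation of $K$ at the constant colouring $c$ is $\Lambda$-invariant. So it extends to a morphism
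$$\pi_c:G_\rho\to A$$
that is trivial on $\Lambda$. Since $\pi_c\circ\Delta=\mathrm{id}$, the group $G_\rho$ retracts onto $\Delta(A)\simeq A$.

\begin{thm}\label{thm:Structures}
The poset $\Hne(G_\rho)$ is the disjoint union of the subposets
$$\pi_c^\ast\,\Hne(A),\quad c\in\mathrm{Fix}(\rho).$$
If $\mathrm{Fix}(\rho)$ is empty, then $G_\rho$ is hereditarily (NNE).
\end{thm}

We prove this in Section~\ref{section:NonElementary}. Lineal actions, which have to be excluded in order to get Property (NL), are considered in Section~\ref{section:Lineal}.

\subsection{Possible non-elementary actions}\label{section:NonElementary}

The main step is to show that a non-elementary action selects a colour.

\begin{prop}\label{prop:Colour}
Let $G_0$ be a finite-index normal subgroup of $G_\rho$ acting non-elementarily on a hyperbolic space. Then $K\cap G_0$ acts non-elementarily, and there exists $c\in\mathrm{Fix}(\rho)$ such that, for every $x\in D$:
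\begin{itemize}
	\item $N_x^c\cap G_0$ acts non-elementarily;
	\item $N_x^d\cap G_0$ has bounded orbits for every $d\neq c$.
\end{itemize}
\end{prop}

\begin{proof}
Being infinite and simple, $T$ is contained in $G_0$. So $G_0=(KE\cap G_0)\rtimes T$. Since $T$ has Property (NL), none of its elements is loxodromic, and Lemma~\ref{lem:Normal}(ii) shows that $KE\cap G_0$ contains a loxodromic element. As $E$ is a torsion group, a power of this element lies in $K_0:=K\cap G_0$. By Lemma~\ref{lem:Normal}(i), $K_0$ acts non-elementarily.

\begin{claim}\label{claim:Some}
There exist $x\in D$ and $c\in C$ such that $N_x^c\cap G_0$ contains a loxodromic element.
\end{claim}

The subgroups $N_x^c\cap G_0$ are normal in $K$. Let $N\leq K_0$ be the subgroup they generate. The images of the $N_x^c$ in $K/N$ are finite normal subgroups that generate $K/N$, so $K/N$ is a torsion group. Hence $N$ contains a power of a loxodromic element of $K_0$. We obtain Claim~\ref{claim:Some} by applying Lemma~\ref{lem:Normal}(iii) to the action of $K_0$.

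Fix such a pair $(x,c)$. By Lemma~\ref{lem:Normal}(i), applied to $K_0$, the subgroup $N_x^c\cap G_0$ acts non-elementarily. For $d\neq c$, it commutes with $N_x^d\cap G_0$, which therefore has bounded orbits by Lemma~\ref{lem:Centraliser}. Conjugating by $T\leq G_0$, we get the same conclusions, with the same colour $c$, at every point of $D$.

It remains to see that $c$ is fixed by $\rho$. Let $\varphi\in\Phi$, and choose $\tau\in T$ with $y:=\tau x\neq x$. Because $G_0$ is normal and contains $\tau$, it contains $[\varphi_x,\tau]=\varphi_x\varphi_y^{-1}$. This element conjugates $N_x^c\cap G_0$ to $N_x^{\rho(\varphi)c}\cap G_0$. The latter subgroup is thus unbounded, which forces $\rho(\varphi)c=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Structures}.]
If a finite-index subgroup of $G_\rho$ acts non-elementarily, then so does its normal core. So the second assertion follows from Proposition~\ref{prop:Colour}.

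Next, let $G_\rho$ act non-elementarily on a hyperbolic space, and let $c\in\mathrm{Fix}(\rho)$ be the colour given by Proposition~\ref{prop:Colour} for $G_0=G_\rho$.

\begin{claim}\label{claim:Kernel}
The kernel of $\pi_c:G_\rho\to A$ has bounded orbits.
\end{claim}

Set $M:=K\cap\ker(\pi_c)$. By Lemma~\ref{lem:Evaluation}, $M$ is generated by the subgroups $N_x^d$ with $d\neq c$. These are normal in $K$ and have bounded orbits, and $K$ contains a loxodromic element. So $M$ has bounded orbits by Lemma~\ref{lem:Uniform}. Since $K=\Delta(A)M$, the groups $K$ and $\Delta(A)$ have the same limit set, and $\Delta(A)$ acts non-elementarily. But $\Lambda$ centralises $\Delta(A)$, so it has bounded orbits by Lemma~\ref{lem:Centraliser}. As $\ker(\pi_c)=M\Lambda$, Claim~\ref{claim:Kernel} follows.

By Claim~\ref{claim:Kernel} and Lemma~\ref{lem:Pullback}, $\Hne(G_\rho)$ is the union of the subposets $\pi_c^\ast\Hne(A)$. Finally, let $c,d\in\mathrm{Fix}(\rho)$ be distinct and let $x\in D$. The subgroup $A_x^c$ is unbounded in every structure of $\pi_c^\ast\Hne(A)$, and bounded in every structure of $\pi_d^\ast\Hne(A)$. The opposite holds for $A_x^d$. So a structure from the first subposet is never comparable with a structure from the second one.
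\end{proof}

\subsection{Lineal actions}\label{section:Lineal}

Under additional assumptions on $A$, there are no lineal actions either.

\begin{prop}\label{prop:NL}
Assume that $A$ is perfect, that it has no proper subgroup of finite index, and that $H_b^2(A;\mathbb{R})=0$. If $\mathrm{Fix}(\rho)$ is empty, then $G_\rho$ is hereditarily (NL).
\end{prop}

We first deal with the subgroup $K$.

\begin{lemma}\label{lem:NoQM}
If $A$ is perfect and $H_b^2(A;\mathbb{R})=0$, then every homogeneous quasimorphism $q:K\to\mathbb{R}$ is zero.
\end{lemma}

\begin{proof}
It suffices to show that $q$ vanishes on $K_J$ for every non-empty finite subset $J\subset D$. Notice that $K_J$ is perfect, being generated by perfect subgroups. As in Lemma~\ref{lem:Split}, let $P_x^c$ denote the normal closure of $A_x^c$ in $K_J$. For $u\in C^J$, define the normal subgroups
$$B_u:=\bigcap_{x\in J}P_x^{u(x)}\quad\text{and}\quad M_u:=\prod_{x\in J}\ \prod_{d\neq u(x)}P_x^d$$
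of $K_J$.

\begin{claim}\label{claim:CentralProduct}
The subgroups $B_u$ pairwise commute and generate $K_J$. Each of them is a central extension of $A$.
\end{claim}

By the relations (1), $B_u$ commutes with $M_u$. If $v\neq u$, then $B_v\leq M_u$. So the $B_u$ pairwise commute.

If $K_J$ is the product of some normal subgroups $Q_j$ and if $x\in J$, then Lemma~\ref{lem:Split} gives
$$K_J=[K_J,K_J]=\prod_{j,c}\,[Q_j,P_x^c]\ \leq\ \prod_{j,c}\,(Q_j\cap P_x^c).$$
Applying this successively to the points of $J$, we find that the $B_u$ generate $K_J$.

Now extend $u$ arbitrarily to a colouring of $D$. The argument of Lemma~\ref{lem:Evaluation}, applied inside $K_J$, shows that $\pi_u$ restricts to an epimorphism $K_J\to A$ with kernel $M_u$. This epimorphism kills $B_v$ for every $v\neq u$, so its restriction to $B_u$ is onto. The kernel $B_u\cap M_u$ of this restriction is central in $B_u$. This proves Claim~\ref{claim:CentralProduct}.

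\begin{fact}\label{fact:Central}
If $p:B\to A$ is a central extension, then every homogeneous quasimorphism $q$ on $B$ is a morphism.
\end{fact}

Indeed, $q(zb)=q(z)+q(b)$ whenever $z$ is central. So the bounded cocycle $(b,b')\mapsto q(b)+q(b')-q(bb')$ is the pull-back of a bounded cocycle on $A$. By assumption, the latter is the coboundary of a bounded function $f:A\to\mathbb{R}$. Then $\chi:=q-f\circ p$ is a morphism. The difference $q-\chi$ is bounded and homogeneous, hence zero. This proves Fact~\ref{fact:Central}.

Thus, $q$ is a morphism on each $B_u$. Since these subgroups pairwise commute, we have $q(\prod_u b_u)=\sum_u q(b_u)$ whenever $b_u\in B_u$. It follows that $q$ is a morphism on the perfect group $K_J$, so it vanishes there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:NL}.]
By Theorem~\ref{thm:Structures}, an action of a finite-index subgroup of $G_\rho$ with a loxodromic element has to be lineal. A subgroup of index at most two then fixes both limit points, and its Busemann quasimorphism is non-zero. So it suffices to show that every homogeneous quasimorphism $q$ on a finite-index subgroup $G_0\leq G_\rho$ is zero.

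Neither $A$ nor $T$ has a proper subgroup of finite index, so $G_0$ contains $T$ and all the $A_x^c$. Therefore
$$G_0=K\cdot(E\cap G_0)\cdot T.$$
Our quasimorphism vanishes on $K$ by Lemma~\ref{lem:NoQM}, on $E\cap G_0$ because $E$ is a torsion group, and on $T$ because $T$ has Property (NL). So $q$ is bounded, hence zero.
\end{proof}

\section{Groups with prescribed hyperbolic structures}

It remains to choose $A$, $C$, $\Phi$ and $\rho$. For Theorem~\ref{thm:Intro}, we rely on the following published results.

\begin{thm}[Burger--Mozes, Burger--Monod]\label{thm:BM}
There exists an infinite finitely presented simple group $A$ that has a cocompact action of general type on a locally finite tree and satisfies $H_b^2(A;\mathbb{R})=0$.
\end{thm}

More precisely, Burger and Mozes \cite{BM} construct finitely presented simple cocompact lattices in $\mathrm{Aut}(\mathcal{T}_1)\times\mathrm{Aut}(\mathcal{T}_2)$, where $\mathcal{T}_1,\mathcal{T}_2$ are regular trees of finite degree at least three, such that the closure of each projection is transitive on the boundary of the corresponding tree. The action on $\mathcal{T}_1$ is then cocompact and fixes no end, so it is of general type. The vanishing of $H_b^2$ with trivial real coefficients, for lattices with this transitivity property, is \cite[Corollary~26]{BMonod}.

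\begin{proof}[Proof of Theorem~\ref{thm:Intro}.]
Let $A$ be given by Theorem~\ref{thm:BM}. It is perfect and has no proper subgroup of finite index. Take $C=\{1,2\}$ and $\Phi=\Sym(C)$. Let $G$ be the group $G_\rho$ for the trivial morphism $\rho$, and let $H$ be the group $G_\rho$ for $\rho=\mathrm{id}$. By Theorem~\ref{thm:SameGraph}, they are finitely presented and have the same Cayley graph. The group $G$ acts on the tree of Theorem~\ref{thm:BM} through the epimorphism $\pi_1:G\to A$. The group $H$ is hereditarily (NL) by Proposition~\ref{prop:NL}. So $H$ has all six properties in the statement, and $G$ has none of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroPosets}.]
Take $C=\{1,2,3\}$ and $\Phi=\mathbb{Z}/6\mathbb{Z}$. Let $\rho_0$ send a generator of $\Phi$ to a $3$-cycle, and let $\rho_1$ send it to a transposition. Then $\rho_0$ fixes no colour and $\rho_1$ fixes exactly one. Writing $G_\rho(A)$ for the group built from $A$, set
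$$G_I:=\prod_{i\in I}G_{\rho_1}(A_i)\times\prod_{i\notin I}G_{\rho_0}(A_i).$$
For the union of the generating sets of Proposition~\ref{prop:Graph}, the Cayley graph of $G_I$ is the Cartesian product of the Cayley graphs of its factors. So it does not depend on $I$. By Theorem~\ref{thm:Structures}, $\Hne(G_{\rho_0}(A_i))$ is empty and $\Hne(G_{\rho_1}(A_i))\simeq\Hne(A_i)$, with types preserved. The description of $\Hne(G_I)$ then follows from Corollary~\ref{cor:Product}. For $i\in I$, the factor $G_{\rho_1}(A_i)$ retracts onto $A_i$. The last assertion follows from Proposition~\ref{prop:FP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Count}.]
By \cite[Theorem~1.3]{GT}, some finite extension $P$ of the Houghton group $H_3$ has exactly one focal hyperbolic structure. This group is finitely generated and amenable, so it has no structure of general type. By \cite[Theorem~2.7]{ABO}, there is a finitely generated group $Q$ with exactly one structure of general type and no focal structure. Apply Theorem~\ref{thm:IntroPosets} to $n$ copies of $P$ and $n$ copies of $Q$.
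\end{proof}

\begin{remark}
For $A=\mathrm{Alt}(5)\ast\mathrm{Alt}(5)$, Theorems~\ref{thm:SameGraph} and~\ref{thm:Structures} give a finitely presented group that virtually surjects onto a non-abelian free group and has the same Cayley graph as a hereditarily (NNE) group.

Our method does not give (NL) in this example, and for the same reason Theorem~\ref{thm:IntroPosets} says nothing about lineal structures. Indeed, the uniform product measure $\mu$ on $C^D$ is $\Lambda$-invariant for every $\rho$. So, if $q$ is an unbounded quasimorphism on $A$, then
$$k\lambda\longmapsto\int_{C^D}q(\pi_u(k))\,d\mu(u)\qquad(k\in K,\ \lambda\in\Lambda)$$
is a quasimorphism on $G_\rho$, which is unbounded on $\Delta(A)$. We do not know whether a group that surjects onto a non-abelian free group can have the same Cayley graph as a hereditarily (NL) group.
\end{remark}

\end{document}
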